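\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[Theorem]{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathcal{D}}
\def\PI{P$_{\rm I}$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Global expansions of tronqu\'ee solutions]{Sharp and global expansions of the tronqu\'ee solutions of the Painlev\'e equation \PI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tronqu\'ee solutions of \PI\ are known to be sums of Borel summed transseries $\sum C^ke^{-kx}h_k(x)$ when the normalized variable $x$ is large. We remove the restriction on $x$. In the whole closed quadrant of summation the series converges as soon as $|Cx^{-1/2}e^{-x}|\le 12$, and $12$ is optimal. Its exact radius of convergence in $C$ is given by the Stokes multipliers of a cubic oscillator at its eigenvalues. The corresponding series for the tau function converges in the entire plane for every $C$, and its $k$-th coefficient has modulus $\exp(-\frac{\pi\sqrt3}{2}k^2+O(k^{6/5}))$. As an application we find the largest disk of parameters, centered midway between the two tritronqu\'ees, for which the solutions have no poles at all in their sector. A proof of Dubrovin's conjecture that can be checked by hand is obtained on the way.
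\end{abstract}
\maketitle

\section{Introduction}

\subsection{The tronqu\'ee solutions and their transseries}
All solutions of the Painlev\'e equation \PI
\begin{equation}\label{p1}
y''=6y^2+z
\end{equation}
are meromorphic in $\CC$. Boutroux \cite{Bou} found that each of five sectors of opening $4\pi/5$ carries a one-parameter family of solutions with $y\sim\pm i\sqrt{z/6}$, the \emph{tronqu\'ees}. Two members of each family, the \emph{tritronqu\'ees}, keep this behavior in a sector twice as wide. By the rotational symmetry of \eqref{p1} it is enough to study the family with $y\sim i\sqrt{z/6}$ for $-\frac{3\pi}5<\arg z<\frac\pi5$.

Building on \cite{C95,C98}, Costin, Costin and Huang \cite[Theorem 2]{CCH} represented this family by a convergent series $\sum C^ke^{-kx}h_k(x)$. Here $x$ is proportional to $z^{5/4}$, the $h_k$ are Borel sums, and $C$ is the parameter. The representation holds for $|x|$ above an unspecified threshold depending on $C$. As $x\to\infty$ the first poles appear near the points where $Cx^{-1/2}e^{-x}=12$ \cite{CC,CCH}. For the Riemann--Hilbert approach to the same regime see \cite{Kap,Dea}.

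The two closest results for finite $x$ are the following. Costin \cite{C99} expanded around a real tronqu\'ee and proved $0<x^{k/2}h_k<k\,12^{1-k}$ on a real half-line $x>A\ge 9/4$, using the positivity of all the terms. He also showed that the outermost real pole moves monotonically with the parameter. Costin, Huang and Tanveer \cite{CHT} proved, by constructing accurate quasi-solutions, Dubrovin's conjecture \cite{DGK} that the tritronqu\'ees have no poles in their closed sectors.

These results leave three questions. Where exactly does the transseries converge? What replaces it in the rest of the plane? Which tronqu\'ees, besides the tritronqu\'ees, have no poles in their sector?

\section{Main results}

\subsection{Overview}
Theorem \ref{T1} gives the optimal bound for every term of the transseries in the whole closed quadrant of summation, down to the origin and including the antistokes line. Theorem \ref{T2} gives the exact domain of convergence, and a series that represents every tronqu\'ee in all of $\CC$, together with its exact rate of convergence. Theorem \ref{T3} in \S\ref{Appl} gives an optimal disk of parameters for the third question.

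The bounds of Theorem \ref{T1} come from a positivity property in the Borel plane and from the maximum principle. Theorems \ref{T2} and \ref{T3} use in addition the isomonodromic description of tronqu\'ees \cite{Kap} and of poles \cite{Mas}.

\subsection{Convergence in the closed quadrant}
We use the variables $x,h$ of \cite{CCH} together with a rescaled form of \eqref{p1}:
\[
z=24^{-1/5}e^{-\pi i/5}\,t,\quad y=2\cdot24^{-3/5}\omega\, u,\quad x=\tfrac45t^{5/4},\quad u=\sqrt t\,\Big(1-\frac4{25x^2}+h\Big),
\]
where $\omega=e^{2\pi i/5}$. Then
\begin{equation}\label{eqs}
2u''=u^2-t,\qquad\qquad h''+\frac{h'}x-h-\frac{h^2}2-\frac{392}{625x^4}=0 .
\end{equation}
Let $S$ be the closed sector $|\arg t|\le\frac{2\pi}5$, origin included, and let $S_+$ be its closed upper half. The set $S_+\setminus\{0\}$ corresponds to the quadrant
\[
\DD=\{x\neq0:\ 0\le\arg x\le\tfrac\pi2\}.
\]

We recall the following from \cite{CCH,C95,C98}. The tronqu\'ees form a family $h(x;C)$, $C\in\CC$. For large $|x|$ with $0<\arg x\le\frac\pi2$,
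\begin{equation}\label{trans}
h(x;C)=h_0(x)+\sum_{k\ge1}C^ke^{-kx}h_k(x),\qquad h_k(x)=\int_0^{\infty e^{-i\arg x}}e^{-px}H_k(p)\,dp .
\end{equation}
(Our $C$ is the $C_+$ of \cite{CCH}.) The function $H_0$ is analytic in $\CC\setminus\{p\in\RR:|p|\ge1\}$. For large $x$ in closed subsectors of $-\frac\pi2<\arg x<\frac{3\pi}2$, each $h_k$ is analytic and has a differentiable asymptotic series, with $h_0=O(x^{-4})$, $h_k=O(x^{-k/2})$ and $h_1\sim x^{-1/2}$. In the fourth quadrant the same solution is given by the conjugate Borel sums, with the constant $C+\mu$, where
\[
\mu=i\sqrt{6/(5\pi)},\qquad |\mu|=0.6180\ldots
\]
Writing $u(t;C)$ for the corresponding solution of the first equation in \eqref{eqs}, we thus have
\begin{equation}\label{conj}
\overline{u(\bar t;C)}=u(t;\bar C-\mu).
\end{equation}
The tritronqu\'ees are $U=u(\cdot\,;0)$ and $U^*=u(\cdot\,;-\mu)$. We put
\[
\xi=Cx^{-1/2}e^{-x},\qquad w_k(t)=\sqrt t\,e^{-kx}h_k(x),
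\]
so that \eqref{trans} reads $u=U+\sum_{k\ge1}C^kw_k$.

\begin{Theorem}[Sharp bounds for the transseries]\label{T1}\

(i) All $h_k$ continue analytically to $\DD$, and
\begin{equation}\label{koebe}
|h_k(x)|\le\frac{k}{12^{k-1}}\,|h_1(x)|^k<\frac{k}{12^{k-1}}\,|x|^{-k/2}\qquad\text{for all }x\in\DD,\ k\ge1 .
\end{equation}

(ii) At every $x\in\DD$ with $|\xi|\le12$, the solution $h(\cdot\,;C)$ is analytic and is the sum of the series \eqref{trans}. If $|\xi|<12$, then $|h-h_0|\le|\xi|(1-|\xi|/12)^{-2}$.

(iii) The constants are optimal. As $x\to\infty$ in $\DD$, we have $x^{k/2}h_k\to k\,12^{1-k}$, and the radius of convergence of \eqref{trans} in $C$ is $(12+o(1))|x^{1/2}e^x|$.

(iv) The Laplace integrals in \eqref{trans} converge for every $x\ne0$ with $0<\arg x\le\frac\pi2$.
\end{Theorem}

Theorem \ref{T1} is proved in \S\ref{PfT1}. The limits in (iii) are those of the transasymptotic analysis in \cite{C99,CC}, and are included to show sharpness.

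\subsection{A representation in the whole plane}
Fix an entire function $\tau_0$ with $U=-12(\log\tau_0)''$. For $t\in S_+$ define $\tau_k(t)$ by the identity of formal series in $C$
\begin{equation}\label{deftau}
\tau(t;C):=\sum_{k\ge0}C^k\tau_k(t)=\tau_0(t)\exp\Big(-\frac1{12}\sum_{k\ge1}C^k\int_0^\infty\sigma\, w_k(t+\sigma)\,d\sigma\Big).
\end{equation}
Thus $\tau_k/\tau_0$ is built from the Borel sums $h_1,\dots,h_k$ alone.

The zeros of $\tau$ will be described by the cubic oscillator
\begin{equation}\label{osc}
\psi''(\lambda)=(\lambda^3+a\lambda+E)\,\psi(\lambda).
\end{equation}
Let $\psi(\lambda;a,E)$ be the solution asymptotic to $\lambda^{-3/4}\exp(-\frac25\lambda^{5/2}-a\lambda^{1/2})$ as $\lambda\to+\infty$. It is entire in all three variables \cite{Sib}. With $W$ denoting the Wronskian, let
\[
\psi_k=e^{k\pi i/5}\psi(\omega^{-k}\lambda;\omega^{-2k}a,\omega^{2k}E),\qquad T_k(a,E)=\frac{1}{2i}W(\psi_{k-1},\psi_{k+1}).
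\]
The $T_k$ are the Stokes multipliers of \eqref{osc}. The zeros of $T_0(a,\cdot)$ are the eigenvalues of the operator $-\frac{d^2}{d\eta^2}+i(\eta^3-a\eta)$ in $L^2(\RR)$.

\begin{Theorem}[Global representation]\label{T2}\

(i) The $\tau_k$ are entire, the series $\sum C^k\tau_k(t)$ converges locally uniformly in $\CC^2$, and
\[
u(t;C)=-12\,\frac{\partial^2}{\partial t^2}\log\sum_{k\ge0}C^k\tau_k(t)\qquad\text{for all }t,C\in\CC .
\]

(ii) For each $t\in\CC$,
\begin{equation}\label{prod}
\tau(t;C)=\tau_j(t)\,C^j\prod_{n\ge1}\Big(1-\frac{C}{C_n}\Big),\qquad 0<|C_1|\le|C_2|\le\cdots,
\end{equation}
where $j=0$ unless $t$ is a pole of $U$. The set of zeros of $\tau(t;\cdot)$ is
\begin{equation}\label{zeros}
\{\mu\,T_1(a,E):\ T_0(a,E)=0\},\qquad a=-48^{-1/5}t .
\end{equation}

(iii) For each $t\in\CC$ we have $|C_{n+1}/C_n|\to e^{\pi\sqrt3}$, and
\[
\log|\tau_k(t)|=-\frac{\pi\sqrt3}2\,k^2+O(k^{6/5})\qquad(k\to\infty).
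\]

(iv) The transseries \eqref{trans} converges at a point $x\in\DD$ if and only if
\[
|C|<R(t):=|\mu|\min\{|T_1(a,E)|:\ T_0(a,E)=0\}.
\]
\end{Theorem}

The proof occupies \S\ref{Stau} and \S\ref{Sosc}.

\begin{Note}
Reorganizing the transseries at the level of $\tau$ is an established formal and numerical technique, also for two-parameter transseries \cite{BLMST,KRSST}. In that setting summability and convergence are taken as assumptions; see \cite{IT}. That $\tau$ is entire is in line with the general theory of isomonodromic tau functions \cite{Miwa}, and \eqref{zeros} is a translation of results in \cite{Kap,Mas}. The main new points in Theorem \ref{T2} are the product \eqref{prod}, which has no exponential factor, and the rates in (iii).
\end{Note}

\section{Application: tronqu\'ees with no poles in their sector}\label{Appl}

Novokshenov asked, for truncated Painlev\'e transcendents in general, whether a sector that is free of poles near infinity is free of poles altogether; see \cite{HXZ}. For our family the answer depends on $C$. It is positive for $C=0$ and $C=-\mu$ \cite{CHT}, and negative for large $C$ \cite{C99}.

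The natural parameter for the full sector $S$ is the mean of the constants in the two quadrants,
\[
c=C+\mu/2,\qquad u_c=u(\cdot\,;c-\mu/2).
\]
By \eqref{conj}, $u_c$ is real on $\RR$ when $c$ is real. The tritronqu\'ees have $c=\pm\mu/2$. Let $E_0\le E_1\le\cdots$ be the eigenvalues of $-\frac{d^2}{d\eta^2}+i\eta^3$; they are positive \cite{DDT,Shin}. Put
\[
\Lambda=2\cos\frac\pi5\,\prod_{n\ge0}\Big|1-\omega^2\frac{E_0}{E_n}\Big|,\qquad c_*=\sqrt{\frac6{5\pi}\Big(\Lambda^2-\frac14\Big)} .
\]

\begin{Theorem}\label{T3}
If $|c|<c_*$, then $u_c$ has no poles in the closed sector $S$. The radius is optimal, since $u_{c_*}$ has a pole at the origin. Moreover $11.6<c_*<12.4$.
\end{Theorem}

Theorem \ref{T3} is proved in \S\ref{Sorigin} and \S\ref{PfT3}.

\begin{Note}
(i) By Theorems \ref{T2} and \ref{T3}, the expansion of $u_c$ in powers of $c$ converges at every point of $S$ if and only if $|c|<c_*$. The known numerical values of the $E_n$ give $c_*\approx11.74$; this is not used below.

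(ii) We do not determine the full set of parameters for which $S$ is free of poles. For disks centered at $C=0$ we obtain only the bounds $c_*-\frac12|\mu|\le\inf_{S_+}R\le R(0)=(c_*^2+\frac14|\mu|^2)^{1/2}$, which differ by less than $3\%$.
\end{Note}

\section{Proofs}

\subsection{The tritronqu\'ee in the Borel plane}
Let $\nu=\frac25$ and $g=h_0-\nu^2x^{-2}$. Then $U=\sqrt t\,(1+g)$ and
\begin{equation}\label{eqg}
g''+\frac{g'}x-\frac{\nu^2}{x^2}(1+g)=g+\frac{g^2}2 .
\end{equation}
Setting $p=-iq$, we write $g(x)=\int K(q)e^{iqx}dq$ with $K(q)=\nu^2q-iH_0(-iq)$. The function $K$ is analytic at $0$ and for $\Re q>0$, and it is real on $\RR_+$. The Borel transform of \eqref{eqg} is
\begin{equation}\label{eqK}
(1+q^2)K=\nu^2q+\mathcal MK-\tfrac12K*K,\qquad \mathcal MK(q)=\int_0^q\big[\sigma+\nu^2(q-\sigma)\big]K(\sigma)\,d\sigma .
\end{equation}
Let $G(q)=\cosh(\nu\arcsinh q)$, so that $(1+q^2)G''+qG'=\nu^2G$. Differentiation shows that
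\[
K_1=G'=\nu\,\frac{\sinh\nu\theta}{\cosh\theta},\qquad q=\sinh\theta,
\]
solves \eqref{eqK} with the term $K*K$ omitted. Its transform $g_1(x)=\int K_1(q)e^{iqx}dq$ solves \eqref{eqg} with $g^2/2$ omitted. (In fact $1+g_1(is)$ is the Lommel function $S_{1,\nu}(s)$.)

\begin{Lemma}\label{Lg}
(i) For $s>0$, the function $g(is)$ is positive and strictly decreasing, and $\frac{24}{25}g_1(is)\le g(is)\le g_1(is)$.

(ii) $g$ is analytic in $\DD$, with $|g|\le0.27/|x|$, and $U$ is analytic in $S_+$.

(iii) For $x>0$ we have $\Re g\ge-\frac1{5x}$ and $|1+g|<1+\frac9{100x^2}$.
\end{Lemma}

\begin{proof}
(i) For $\theta>0$ we have $\sinh\nu\theta\le2\nu\sinh\frac\theta2$ and $\cosh\theta=1+2\sinh^2\frac\theta2\ge2\sqrt2\sinh\frac\theta2$. So $0<K_1\le\nu^2/\sqrt2$ for $q>0$. The Volterra operator $(1+q^2)^{-1}\mathcal M$ has a positive kernel. Suppose $K\ge0$ on $[0,q_0]$, which is true for small $q_0$. Then $K\le K_1$ there. Hence $\frac12K*K\le\frac14\nu^4q=\frac1{25}\nu^2q$, and so $K\ge\frac{24}{25}K_1>0$ on $(0,q_0]$. By continuity, $\frac{24}{25}K_1\le K\le K_1$ on all of $\RR_+$. This gives (i).

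(ii) Let $|\arg q|\le\frac\pi4$ and $\rho=|q|$. Then $|1+q^2|\ge\sqrt{1+\rho^4}$. Also $\theta=\int_0^q(1+\sigma^2)^{-1/2}d\sigma$ satisfies $|\arg\theta|\le\frac\pi4$, so the product formula for $\sinh$ gives $|\sinh\nu\theta|\le\nu|\sinh\theta|$. Therefore $|K_1|\le\nu^2\min(1,\rho)$.

The difference $D=K-K_1$ is $O(q^3)$ at $0$ and solves $(1+q^2)D=\mathcal MD-\frac12K*K$. If $|D|\le\frac1{40}$ on the segment $[0,q]$, then
\[
\sqrt{1+\rho^4}\,|D(q)|\le\frac{0.58\rho^2}{40}+\frac{0.185^2}{2}\rho<\frac{0.58\rho^2+0.72\rho}{40}\le\frac1{40}\cdot\frac{3+4\rho^2}5\le\frac{\sqrt{1+\rho^4}}{40}.
\]
If $|D(\sigma)|\le|\sigma|/250$ on $[0,q]$, then
\[
\sqrt{1+\rho^4}\,|D(q)|\le\Big(\frac{0.36}{250}+\frac{0.164^2}{12}\Big)\rho^3<\frac{\rho^3}{250}.
\]
By continuity, $|D|\le\min(\frac1{40},\frac\rho{250})$ and $|K|\le0.185$ throughout the sector.

For $x\in\DD$ we integrate along $\arg q=\frac\pi4$, where $|e^{iqx}|\le e^{-\rho|x|/\sqrt2}$. We find that $g$ is analytic and
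\begin{equation}\label{gg1}
|g|\le\frac{0.27}{|x|},\qquad|g-g_1|\le\min\Big(\frac{0.036}{|x|},\frac{0.008}{|x|^2}\Big).
\end{equation}
In particular $U=O(|t|^{-3/4})$ as $t\to0$ in $S_+$, so $0$ is not a pole of $U$.

(iii) For $x>0$, integration by parts and rotation of the path give
\[
g_1(x)=x\int_0^\infty\big(G(ip)-1\big)e^{-px}dp.
\]
For $p\le1$, $G(ip)=\cos(\nu\arcsin p)$ is concave and decreases from $1$ to $\cos\frac\pi5$. For $p\ge1$, $\Re G(ip)=\cos\frac\pi5\,\cosh(\nu\arccosh p)$ lies between $\cos\frac\pi5$ and $0.81(1+\nu^2(p-1))$. Hence $-0.191\min(1,p)\le\Re G(ip)-1\le0.0132p^2$, and so
\[
-0.191\min(1,1/x)\le\Re g_1\le0.0264/x^2 .
\]
With \eqref{gg1} this gives
\[
-x\Re g\le0.191\min(x,1)+\min(0.036,\,0.008/x)\le0.199,
\]
as is seen separately for $x\le\frac12$, $\frac12\le x\le1$ and $x\ge1$. It also gives $|1+g|\le1+\Re g+\frac12|g|^2\le1+0.071/x^2$.
\end{proof}

On the upper edge of $S$ we will use the real function
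\begin{equation}\label{defv}
v(r)=e^{-\pi i/5}U(\omega r)=\sqrt r\,\big(1+g(is)\big),\qquad s=\tfrac45r^{5/4}.
\end{equation}
It satisfies $2v''=r-v^2$ and $v\ge\sqrt r$.

\subsection{The first exponential correction}
Substitution of \eqref{trans} in \eqref{eqs} yields
\begin{equation}\label{rec}
w_k''=Uw_k+\frac12\sum_{0<j<k}w_jw_{k-j}\qquad(k\ge1).
\end{equation}
These equations are linear in $w_k$, so by Lemma \ref{Lg} all $w_k$ are analytic in $S_+$.

\begin{Note}[Riccati comparison]\label{Ric}
If $w''=Fw$ and $w\ne0$ along a horizontal ray, then $\alpha=-\Re(w'/w)$ satisfies $\alpha'\le\alpha^2-\Re F$. Suppose that $\beta$ is real with $\beta'\ge\beta^2-\Re F$, that $\alpha$ and $\beta$ grow at most polynomially, and that $\liminf(\alpha+\beta)>0$ at $+\infty$. Then $\alpha\ge\beta$. Indeed $(\alpha-\beta)'\le(\alpha+\beta)(\alpha-\beta)$, so a negative value of $\alpha-\beta$ would force exponential growth.
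\end{Note}

\begin{Lemma}\label{Lw}
The function $w_1$ has no zeros in $S_+$. For $x\in\DD$,
\[
|h_1|<|x|^{-1/2},\qquad\qquad \Re N\ge1,\quad\text{where }N=-\frac{d}{dx}\log w_1 .
\]
\end{Lemma}

\begin{proof}
The function $V=x^{1/2}e^{-x}h_1$ is a constant multiple of $x^{1/10}w_1$. It satisfies
\[
\frac{d^2V}{dx^2}=\Omega V,\qquad\Omega=1+g-\frac9{100x^2},\qquad V\sim e^{-x}.
\]
If $V(x_0)=0$ with $x_0\in\DD$, then $\int_0^\infty(|V'|^2+\Re\Omega\,|V|^2)\,d\sigma=0$ along $x=x_0+\sigma$. There $|x|\ge\sigma$, so
\[
\Re\Omega\ge1-\frac{0.27}\sigma-\frac{0.09}{\sigma^2}>-\frac1{4\sigma^2},
\]
which contradicts Hardy's inequality. Also $w_1(0)\neq0$. Indeed $w_1(\omega r)$ solves the real equation $w_{rr}=-vw$, and its behavior at infinity shows that it is not a multiple of a real solution.

\emph{The edge $x=is$.} Here $V_{ss}+\Omega V=0$, and $\Omega$ decreases strictly to $1$ by Lemma \ref{Lg}(i). We use Sonin's argument. For each real solution $Y=\Re(e^{i\gamma}V)$, the quantity $Y^2+Y_s^2/\Omega$ has derivative $-\Omega_sY_s^2/\Omega^2$, so it increases strictly to its limit $1$. Hence $|V|<1$. The Wronskian $\Im(\bar VV_s)$ equals $-1$, and $N=iV_s/V+\frac1{10is}$. Therefore $\Re N=|V|^{-2}>1$.

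\emph{The edge $x>0$.} We work in the variable $t$. For $\beta=t^{1/4}$, Lemma \ref{Lg}(iii) gives $\beta^2-\beta'=\sqrt t\,(1-\frac1{5x})\le\Re U$. By Note \ref{Ric}, $-\Re(w_1'/w_1)\ge t^{1/4}$, that is, $\Re N\ge1$.

Next let $\Phi=\sqrt t\,x^{-1/2}e^{-x}$. Then $\Phi''=\sqrt t\,(1+\frac9{100x^2})\Phi>|U|\Phi$. The function
\[
\Psi(t)=\int_0^\infty\sigma\,|Uw_1|(t+\sigma)\,d\sigma
\]
satisfies $\Psi\ge|w_1|$, hence $\Psi''\le|U|\Psi$. Also $\Psi/\Phi\to1$ at $+\infty$. So $\Psi'\Phi-\Psi\Phi'$ decreases strictly to $0$, and $\Psi/\Phi$ increases strictly to $1$. Thus $|w_1|<\Phi$, that is, $|e^xV|<1$.

\emph{The interior.} Both $e^xV$ and $N$ tend to $1$ at infinity. As $t\to0$, the first is bounded and the second is $O(|t|^{-1/4})$. The Phragm\'en--Lindel\"of principle, applied to $e^xV$ and to $e^{-N}$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{PfT1}
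(i) The numbers $a_k=k\,12^{1-k}$ satisfy
\begin{equation}\label{ak}
\frac12\sum_{0<j<k}a_ja_{k-j}=(k^2-1)a_k .
\end{equation}
As in \cite{C99} we use induction on $k$, with Lemma \ref{Lw} taking the place of positivity.

Fix $x_0\in\DD$. Let $\Gamma$ be the image of the ray $x_0+\RR_+$ in the $t$-plane, $t_0$ its initial point, and $\kappa=|t_0|^{1/4}$. On $\Gamma$ we have $|dx/dt|=|t|^{1/4}\ge\kappa$. By Lemma \ref{Lw}, $\log|w_1|$ decreases along $\Gamma$ at rate at least $\kappa$ per unit length. So for $t\in\Gamma$ and $n\ge1$,
\begin{equation}\label{decay}
\int_t^\infty|w_1|^n\,|dt|\le\frac{|w_1(t)|^n}{n\kappa}.
\end{equation}
For $k\ge2$, equation \eqref{rec} and the decay of $w_k$ give
\[
\frac{w_k(t)}{w_1(t)}=\int_t^\infty\frac{dt'}{w_1(t')^2}\int_{t'}^\infty\frac{w_1}2\sum_{0<j<k}w_jw_{k-j}\,dt'' .
\]
Suppose $|w_j|\le a_j\kappa^{2-2j}|w_1|^j$ on $\Gamma$ for all $j<k$. Applying \eqref{ak}, and then \eqref{decay} with $n=k+1$ and $n=k-1$, we get the same bound for $j=k$. At $t=t_0$ this is the first inequality in \eqref{koebe}. The second follows from Lemma \ref{Lw}.

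(ii) By \eqref{koebe} the series converges locally uniformly on $\{x\in\DD:|Ce^{-x}h_1|<12\}$. This set is relatively open and contains all points with $|\xi|\le12$. It is invariant under translation to the right, because $|e^{-x}h_1|=|w_1/\sqrt t\,|$ decreases along horizontal rays. By analytic continuation the sum is $h(x;C)$ on the whole set. The estimate follows by summing \eqref{koebe}.

(iii) By \eqref{rec}, the leading coefficients of the $h_k$ satisfy \eqref{ak}, so they equal $a_k$. The lower bound for the radius is (ii).

For the upper bound, take $C=\xi x^{1/2}e^x$ with $|\xi|=12+\epsilon$, $0<\epsilon<1$, and let $x\to\infty$ in $\DD$. By \eqref{koebe} and dominated convergence, $h(x+\sigma;C)\to F_0(\xi e^{-\sigma})$ locally uniformly for $\Re\sigma>1$, $\Im\sigma>0$, where $F_0(\xi)=\xi(1-\xi/12)^{-2}$. Now use continuous dependence for \eqref{eqs} along paths that end at $\sigma=0$ and avoid the poles of the limit. It gives $h(x;C)\to F_0(\xi)$ uniformly on $|\xi|=12+\epsilon$. If the radius exceeded $(12+\epsilon)|x^{1/2}e^x|$ along a sequence of $x$, then $F_0$ would be a uniform limit on this circle of functions analytic in the disk. This is impossible, since $F_0$ has a pole at $12$.

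(iv) The solution $U$ is analytic for $-\frac{2\pi}5\le\arg t\le\frac{6\pi}5$. This is the theorem of \cite{CHT}; it is also derived from (ii) in Step 1 of \S\ref{PfT3}. By \eqref{rec}, $h_k$ is then analytic in each half-plane $\Re(xe^{-i\phi})\ge\epsilon$ with $0<\phi\le\frac\pi2$ and $\epsilon>0$, and it has its asymptotic series there. Subtract enough terms of that series to leave $O(x^{-2})$, and move the Laplace inversion contour to the boundary of the half-plane. This gives $H_k(p)=O(e^{\epsilon|p|})$ as $p\to\infty e^{-i\phi}$, for every $\epsilon>0$. \qed

\subsection{The tau function: convergence and growth in $C$}\label{Stau}
At a pole $t_0$, any solution of $2u''=u^2-t$ equals $12(t-t_0)^{-2}+O(1)$. So $u=-12(\log\tau)''$ for an entire function $\tau$ whose zeros are simple and are the poles of $u$.

\emph{Proof of Theorem \ref{T2}(i).} Fix $M$. By Theorem \ref{T1}, the right side of \eqref{deftau} is analytic in $(t,C)$ for $|C|<M$ and $t$ in a disk far to the right in $S_+$. There it satisfies $u=-12\,\partial_t^2\log\tau$. For each $C$ it therefore extends to an entire function of $t$. By Hartogs' lemma \cite[\S2.2]{Hor} it is analytic in $\CC\times\{|C|<M\}$. Since $M$ is arbitrary, (i) follows. \qed

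\begin{Lemma}\label{Lorder}
For each $t$, the entire function $\tau(t;\cdot)$ has order zero.
\end{Lemma}

\begin{proof}
Every solution of \PI\ has finite order \cite{Shim,Ste}, and hence so does its tau function. To see this, write $\tau=e^{f}\Pi$, with $\Pi$ a canonical product of finite order. The identity $u=(2u''+t)/u$ and the lemma on the logarithmic derivative give $m(r,u)=O(\log r)$ for the Nevanlinna proximity function. The same bound then holds for the entire function $f''=-u/12-(\Pi'/\Pi)'$, which must be a polynomial.

We make the growth bound uniform by a category argument. For $b=(b_2,b_3,b_4,b_5)\in\CC^4$, let $u(\Delta)$ and $\vartheta(\Delta)$ solve
\[
2u''=u^2-b_4-b_5\Delta,\quad u(0)=b_2,\ \ u'(0)=b_3;\qquad u=-12(\log\vartheta)'',\quad\vartheta(0)=1,\ \ \vartheta'(0)=0.
\]
Write $\vartheta=\sum\vartheta_n(b)\Delta^n$. If $b_j$ has weight $j$, then $\vartheta_n$ is a weighted homogeneous polynomial of weight $n$. In particular its degree is at most $n$.

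For $b_5\ne0$ the equation is a rescaling of \PI. So the closed sets
\[
\{b:\ |\vartheta_n(b)|\le L^nn^{-n/L}\text{ for all }n\ge1\},\qquad L=1,2,\dots,
\]
cover $\{b_5\ne0\}$, and by Baire's theorem one of them contains a ball. The maximum of a polynomial of degree $n$ on the unit polydisk is at most $A^n$ times its maximum on that ball, with $A$ depending only on the ball. By homogeneity, $|\vartheta_n(b)|\le(ALM)^nn^{-n/L}$ whenever $|b_j|\le M^j$ for all $j$. For such $b$,
\begin{equation}\label{unif}
\log|\vartheta(\Delta)|\le\mathrm{const}\,(1+M|\Delta|)^L .
\end{equation}

Now let $C$ be large and $t_1=\log|C|+i$. By Theorem \ref{T1}(ii), $u-U=O(e^{-\Re t})$, uniformly in $C$, in the half-strip $\Re t\ge\log|C|-1$, $0\le\Im t\le2$. So the values of $u$, $u'$, $\log|\tau|$ and $\tau_t/\tau$ at $t_1$ are bounded by a power of $\log|C|$. Apply \eqref{unif} with $b=(u(t_1),u'(t_1),t_1,1)$ and $\Delta=t-t_1$. It shows that $\log|\tau(t;C)|$ is bounded above by a power of $\log|C|$.
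\end{proof}

\subsection{The cubic oscillator and the end of the proof of Theorem \ref{T2}}\label{Sosc}
We have $W(\psi_k,\psi_{k+1})=2i$, $\psi_{k+5}=-\psi_k$ and $T_k\psi_k=\psi_{k-1}+\psi_{k+1}$. These give the classical relations \cite{Sib,DDT}
\begin{equation}\label{TT}
T_k(a,E)=T_0(\omega^{-2k}a,\omega^{2k}E),\qquad T_kT_{k+1}=1+T_{k+3},\qquad T_0T_1T_{-1}=1+T_1+T_{-1}.
\end{equation}

The real scaling $y=2\cdot24^{-3/5}u$, $Z=24^{-1/5}t$ turns \eqref{eqs} into $y''=6y^2-Z$. We use two results on this equation.
\begin{enumerate}
\item[(a)] \cite[\S2]{Kap} A solution is determined by the Stokes multipliers $s_k$, $k\in\ZZ_5$, of its Lax pair. They satisfy $1+s_ks_{k+1}=-is_{k+3}$. If $s_0=0$, then $s_1+s_{-1}=i$, and for $-\frac{2\pi}5\le\arg Z\le0$,
\[
y=y_0+\pi^{-1/2}2^{-11/8}3^{-1/8}s_{-1}Z^{-1/8}e^{-x}(1+o(1)),
\]
where $y_0$ is the tritronqu\'ee that corresponds to $U^*$.
\item[(b)] \cite[\S2]{Mas} A point $Z$ is a pole of $y$ if and only if, for some $b\in\CC$, the equation $\psi''=(4\lambda^3-2Z\lambda-28b)\psi$ has the same Stokes multipliers as $y$.
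\end{enumerate}

\emph{Proof of (ii).} In our variables, (a) says that $u(\cdot\,;C)$ is the solution with $s_0=0$ and $C+\mu=|\mu|s_{-1}$. Equivalently, $C=-|\mu|s_1$. Replacing $\lambda$ by $4^{-1/5}\lambda$ turns the equation in (b) into \eqref{osc} with $a=-48^{-1/5}t$.

In the normalization of (a), the multipliers of \eqref{osc} are $s_k=-iT_k$. Indeed, $-s_ks_{k+1}$ and $T_kT_{k+1}$ are both equal to
\[
\frac{W(\psi_{k-1},\psi_{k+1})\,W(\psi_k,\psi_{k+2})}{W(\psi_{k-1},\psi_k)\,W(\psi_{k+1},\psi_{k+2})},
\]
which does not depend on how the $\psi_k$ are normalized. The cyclic relations then give $s_{k+3}=-iT_{k+3}$. This proves \eqref{zeros}. The set \eqref{zeros} is countable, so $\tau(t;\cdot)\not\equiv0$. Now \eqref{prod} follows from Lemma \ref{Lorder} and Hadamard's theorem.

\emph{Proof of (iii).} Fix $a$ and let $E\to\infty$ with $|\arg E|\le\pi-\delta$. The Liouville--Green approximation on $\lambda\ge0$ (\cite[Ch.~6]{Olv}; see also \cite{Sib}) gives
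\[
\psi(0)=E^{-1/4}e^{J}(1+o(1)),\qquad\psi'(0)=-E^{1/4}e^{J}(1+o(1)),
\]
where
\[
J=\int_0^\infty\Big(\sqrt{\lambda^3+a\lambda+E}-\lambda^{3/2}-\frac a{2\sqrt\lambda}\Big)d\lambda=BE^{5/6}+O(|E|^{1/6})
\]
and $B=\int_0^\infty(\sqrt{\lambda^3+1}-\lambda^{3/2})\,d\lambda>0$.

For $-\frac{3\pi}5<\arg E<\pi$, the logarithmic derivatives of $\psi_0$ and $\psi_2$ at $0$ are asymptotic to $-E^{1/2}$ and $E^{1/2}$. So there is no cancellation in $W(\psi_0,\psi_2)$. With $\zeta=E^{5/6}$ we obtain
\begin{equation}\label{asT}
\log T_{\pm1}=B(1+e^{\mp\pi i/3})\,\zeta+O(|\zeta|^{1/5})
\end{equation}
in closed subsectors of $-\frac{3\pi}5<\pm\arg E<\pi$, the lower sign following by conjugation. By Cauchy's estimate, the $\zeta$-derivative of the error term is $o(1)$.

By \eqref{asT} and the first relation in \eqref{TT}, $T_0$ has no large zeros outside the sector $|\arg E|<\frac\pi4$. In that sector $T_{\pm1}$ are large, and the last relation in \eqref{TT} reads
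\[
T_0=\frac{1+T_1}{T_1T_{-1}}\,(1-e^{i\Theta}),\qquad\Theta=-i\log\frac{-T_{-1}}{1+T_1}=\sqrt3B\zeta+O(|\zeta|^{1/5}),\qquad\frac{d\Theta}{d\zeta}\to\sqrt3B .
\]
Thus the large zeros of $T_0$ are simple, and they are the solutions $\zeta_n$ of $\Theta=2\pi n$, one for each large $n$. They satisfy $\sqrt3B\zeta_n=2\pi n+O(n^{1/5})$ and $\sqrt3B(\zeta_{n+1}-\zeta_n)\to2\pi$.

A simple zero of $T_0$ depends analytically on $t$, and so does the corresponding zero $C(t)$ of $\tau$. Since $\tau_t+\tau_C\,C'(t)=0$ and $\tau_t\ne0$, that zero of $\tau(t;\cdot)$ is simple too. The remaining zeros are finite in number and only shift the index. Hence \eqref{zeros} and \eqref{asT} give
\[
\log|C_n|=\pi\sqrt3\,n+O(n^{1/5}),\qquad|C_{n+1}/C_n|\to e^{\pi\sqrt3}>200 .
\]

On the circle $|C|=|C_kC_{k+1}|^{1/2}$, write \eqref{prod} as
\[
\frac{\tau(t;C)}{C^{j+k}}=\frac{(-1)^k\tau_j}{C_1\cdots C_k}\,\prod_{n\le k}\Big(1-\frac{C_n}C\Big)\prod_{n>k}\Big(1-\frac C{C_n}\Big).
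\]
For large $k$ we have $\sum_{n\le k}|C_n/C|+\sum_{n>k}|C/C_n|<\frac14$, so the two products together differ from $1$ by less than $\frac13$. The mean of the left side over the circle is $\tau_{j+k}$. Therefore $\log|\tau_{j+k}|=-\sum_{n\le k}\log|C_n|+O(1)$, which proves (iii).

\emph{Proof of (iv).} For fixed $t\in S_+$, the function $u=12(\tau_t^2-\tau\tau_{tt})/\tau^2$ is meromorphic in $C$. Its Taylor series at $C=0$ is $U+\sum C^kw_k$. Since $\tau_t\ne0$ where $\tau=0$, its poles are exactly the $C_n$. So the radius of convergence is $|C_1|=R(t)$. There is a pole on the circle of convergence, so the terms of the series do not tend to zero on that circle. \qed

\subsection{Poles at the origin}\label{Sorigin}

\begin{Lemma}\label{Lc}
The number $c_*$ is the least value of $|c|$ for which $u_c$ has a pole at $t=0$, and $11.6<c_*<12.4$.
\end{Lemma}

\begin{proof}
The function $T(E)=T_0(0,E)$ is entire of order $5/6$ \cite{Sib}. Evaluating $T\psi_0=\psi_{-1}+\psi_1$ and its derivative at $\lambda=E=0$ gives $T(0)=2\cos\frac\pi5$. Hence
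\[
T(E)=2\cos\frac\pi5\,\prod_{n\ge0}\Big(1-\frac E{E_n}\Big).
\]
At an eigenvalue, $T_1=T(\omega^2E)$ and $T_{-1}$ are complex conjugates, and their sum is $-1$ by \eqref{TT}. By \eqref{zeros}, the corresponding parameter is $c=\mu(T_1+\frac12)$, so $|c|^2=|\mu|^2(|T_1|^2-\frac14)$. Since $\Re\omega^2<0$, the modulus $|T(\omega^2E)|$ increases with $E>0$. Its value at $E_0$ is $\Lambda$. This proves the first claim.

For $\rho>0$ let $A(\rho)=-\arg(1-\omega\rho)$, and put $\rho_n=E_0/E_n$. By \eqref{TT},
\begin{equation}\label{T0}
T(E)\,T(\omega^2E)=1+T(\omega E).
\end{equation}
So $T(\omega E_0)=-1$, and $\sum A(\rho_n)$ is a positive odd multiple of $\pi$.

This sum equals $\pi$. Otherwise $\sum A(E/E_n)=\pi$ for some $E\in(0,E_0)$, and \eqref{T0} would make $T(\omega^2E)$ real. But $0<-\arg(1-\omega^2\rho)<A(\rho)$ for $0<\rho\le1$, so $-\arg T(\omega^2E)\in(0,\pi)$. Since $A(1)=\frac{3\pi}{10}$, we conclude that $\sum_{n\ge1}A(\rho_n)=\frac{7\pi}{10}$.

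Write $k_1=\cos\frac\pi5$ and $k_2=\cos\frac{2\pi}5$. For $0\le\rho\le1$,
\[
\frac d{d\rho}\log|1-\omega^2\rho|=\frac{k_1+\rho}{1+2k_1\rho+\rho^2}\le\frac{k_1}{1-2k_2\rho+\rho^2}=\frac{k_1}{\sin\frac{2\pi}5}\,A'(\rho).
\]
Therefore
\[
\log\Lambda\le\log\Big(4k_1\sin\frac{2\pi}5\Big)+\frac{7\pi k_1}{10\sin\frac{2\pi}5}=2.9948\ldots<\log20,
\]
and $c_*<12.4$.

For the lower bound let $\delta(\rho)=\log|1-\omega^2\rho|+k_1\log|1-\omega\rho|-A(\rho)\sin\frac\pi5$. Then $\delta(0)=0$ and
\[
(1-\rho^5)\,\delta'(\rho)=(1-k_2)\rho^2+(k_1+k_2)\rho^3-(1+k_1)\rho^4\ge0\qquad(0\le\rho\le1).
\]
Summing over the $\rho_n$ and using $|T(\omega E_0)|=1$, we get
\[
\log\Lambda\ge(1+k_1)\log(2k_1)+\pi\sin\frac\pi5+\delta(1)=2.936\ldots
\]
So $\Lambda>18.8$ and $c_*>11.6$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{PfT3}
The idea is to write all tronqu\'ees in terms of the two tritronqu\'ees, and to show that the real solutions on $\RR_+$ are then the extreme case. Put
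\[
P=\frac{U+U^*}2,\qquad Q=\frac{U-U^*}{2i}.
\]
These functions are real on $\RR$ and satisfy
\begin{equation}\label{PQ}
2P''=P^2-Q^2-t,\qquad Q''=PQ .
\end{equation}
Along horizontal rays in $S_+$ we have $P=\sqrt t+o(1)$ and $Q\sim\frac12|\mu|w_1$. The following local estimates are proved in the Appendix, from Lemma \ref{Lg} alone.

\begin{Lemma}\label{Lloc}
$U$ is analytic for $|t|<3$. We have $0.49\le P(0)\le0.52$ and $0<Q(0)=v(0)\sin\frac\pi5\le0.377$. For $t=\omega r$ with $0\le r\le\frac43$,
\[
v(r)\ge v(0),\qquad\Re P(t)\ge P(0),\qquad|Q(t)|\le Q(0).
\]
If $r\le1$, then also $2|Q(t)Q'(t)|\le\cos\frac{2\pi}5$.
\end{Lemma}

\emph{Step 1: the tritronqu\'ees.} If $t\in S_+$ and $|t|\ge\frac43$, then $|x|^{1/2}>1.07$. For $C=-\mu$ this gives $|\xi|<0.58$. By Theorem \ref{T1}(ii), $U^*$ is analytic at such points and
\begin{equation}\label{Qfar}
|Q(t)|\le0.33\sqrt{|t|}.
\end{equation}
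By Lemma \ref{Lloc}, $U^*(t)=\overline{U(\bar t)}$ is also analytic for $|t|<3$. So $U$, $U^*$, $P$ and $Q$ are analytic in $S$. Since $v$ is real, reflection in the ray $\omega\RR_+$ shows that $U$ is analytic for $-\frac{2\pi}5\le\arg t\le\frac{6\pi}5$. This is Dubrovin's conjecture.

\emph{Step 2: $|Q|$ and $|Q'|$ decrease along horizontal rays in $S_+$.} On $\omega\RR_+$ we have $P=e^{\pi i/5}v-iQ$. On this ray $\Im P\ge0$ and $\Re P\ge P(0)$. For $r\le\frac43$ this follows from Lemma \ref{Lloc}, and for $r\ge\frac43$ from \eqref{Qfar} and $v\ge\sqrt r$. Since $P$ is real on $\RR$ and is $O(|t|^{1/2})$ at infinity, the Phragm\'en--Lindel\"of principle gives
\[
\Re P\ge P(0)\ \text{ in }S,\qquad\Im P\ge0\ \text{ in }S_+ .
\]
For $t\in S_+$, the number
\[
-Q(t)\overline{Q'(t)}=\int_0^\infty\big(|Q'|^2+\bar P\,|Q|^2\big)(t+\sigma)\,d\sigma
\]
therefore has positive real part and nonpositive imaginary part. Hence $Q\ne0$. Along horizontal rays, $(|Q|^2)'=2\Re(Q\overline{Q'})<0$ and $(|Q'|^2)'=2\Re(PQ\overline{Q'})\le0$.

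\emph{Step 3: for $t_0=\omega r$ with $0\le r\le\frac43$, the ratio $|Q(t_0+\sigma)|/Q(\sigma)$ is nonincreasing in $\sigma\ge0$ and at most $1$.} We first note that
\[
|Q(\sigma)^2-Q(t_0+\sigma)^2|\le r\cos\tfrac{2\pi}5=\Re t_0 .
\]
For $r\le1$ this holds because $2|QQ'|\le\cos\frac{2\pi}5$ on the segment from $\sigma$ to $t_0+\sigma$, by Lemma \ref{Lloc} and Step 2. For $r\ge1$ the left side is at most $2Q(0)^2<\cos\frac{2\pi}5$.

By \eqref{PQ}, the function $d(\sigma)=\Re P(t_0+\sigma)-P(\sigma)$ then satisfies
\[
2d''\le\big(\Re P(t_0+\sigma)+P(\sigma)\big)\,d,\qquad d(0)\ge0,\qquad d(+\infty)=0 .
\]
It cannot have a negative minimum, so $d\ge0$. Note \ref{Ric} now gives $-\Re(Q'/Q)(t_0+\sigma)\ge-(Q'/Q)(\sigma)$. So the ratio is nonincreasing, and at $\sigma=0$ it is at most $1$ by Lemma \ref{Lloc}.

\emph{Step 4: comparison with real solutions.} Write $u_c=P+Qf_c$. By \eqref{PQ}, the equation for $u_c$ becomes
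\[
(Q^2f_c')'=\tfrac12Q^3(1+f_c^2),
\]
and $f_c\to2c/|\mu|$ along horizontal rays. On $\RR_+$, to the right of all poles, this is equivalent to
\[
f_c=\frac{2c}{|\mu|}+\mathcal T(1+f_c^2),\qquad\mathcal TF(\sigma)=\frac12\int_\sigma^\infty\!\!\int_{\sigma'}^\infty\frac{Q(\sigma'')^2}{Q(\sigma')^2}\,Q(\sigma'')F(\sigma'')\,d\sigma''d\sigma' .
\]
The same integral equation holds along $t_0+\RR_+$, for $t_0$ as in Step 3. By that step its kernel is dominated by the kernel of $\mathcal T$. So, to the right of all poles, $F(\sigma)=|f_c(t_0+\sigma)|$ satisfies $F\le2|c|/|\mu|+\mathcal T(1+F^2)$.

Let $I$ be the set of $c'\ge0$ for which $u_{c'}$ has no poles on $[0,\infty)$. Let $c'\in I$ and $|c|<c'$. Then $F<f_{c'}$ for large $\sigma$, and the integral relations rule out a last point at which $F=f_{c'}$. Thus
\begin{equation}\label{comp}
c'\in I,\ \ |c|<c'\quad\Longrightarrow\quad u_c\text{ has no poles on }\omega r+[0,\infty)\ \text{ for }0\le r\le\tfrac43 .
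\end{equation}

\emph{Step 5: $I=[0,c_*)$.} Since $P\ge0.49$ on $\RR_+$, Note \ref{Ric} gives $-Q'/Q\ge0.7$. Hence $\mathcal T1\le Q(0)/(6\cdot0.49)<0.13$. So $|f_0|$ cannot reach $1$ on $[0,\infty)$, and $0\in I$.

The poles of $u_c$ are the zeros of the entire function $\tau$. By Theorem \ref{T1}(ii) and \eqref{conj}, those in $S$ stay in a bounded set when $c$ is bounded. Therefore $I$ is open in $[0,\infty)$. By \eqref{comp} with $r=0$ and Lemma \ref{Lc}, $I=[0,c_1)$ with $0<c_1\le c_*$.

The solution $u_{c_1}$ has a pole $t_1\ge0$. This is a simple zero of $\tau$, so for real $c$ near $c_1$ there is exactly one pole near $t_1$, and by symmetry it is real. If $t_1>0$, this contradicts $[0,c_1)\subset I$. So $t_1=0$, and $c_1=c_*$ by Lemma \ref{Lc}. In particular $u_{c_*}$ has a pole at the origin.

\emph{Step 6: conclusion.} Let $|c|<c_*$. By \eqref{comp}, $u_c$ has no pole at $\omega r$ for $0\le r\le\frac43$. For $r\ge\frac43$ there is none by Theorem \ref{T1}(ii), since $|C|<12.4+0.31<12\cdot1.07$. By conjugation there is none on the lower edge of $S$ either. By the argument principle, the number of zeros of $\tau$ in $S$ is thus constant in the disk $|c|<c_*$. At $c=\mu/2$ this number is zero, by Step 1. \qed

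\section{Appendix: the tritronqu\'ee near the origin}

Here we prove Lemma \ref{Lloc}. Write $v(r)=\sum v_nr^n$ for the function in \eqref{defv}.

\subsection{Initial values}
Let $\ell(r)=\sqrt r\,(1+g_1(is))$, with $s=\frac45r^{5/4}$. Then $\ell''+\sqrt r\,\ell=r$ and $\ell\ge\sqrt r$, so $\ell$ is concave. We have $1+g_1(is)=s\int_0^\infty G(q)e^{-qs}dq$, and $G(q)-\frac12(2q)^\nu-\frac12(2q)^{-\nu}$ is integrable on $\RR_+$. Hence $\ell=\ell_0+\ell_1r+O(r^{7/4})$, where
\[
\ell_0=\tfrac12\Gamma(\tfrac75)\big(\tfrac52\big)^{2/5}=0.6400\ldots,\qquad\ell_1=\tfrac12\Gamma(\tfrac35)\big(\tfrac25\big)^{2/5}=0.5161\ldots
\]
Let $\varepsilon=\ell-v$. By Lemma \ref{Lg}(i) and concavity, both $v-\sqrt r$ and $25\varepsilon$ lie between $0$ and $\ell_0+\ell_1r-\sqrt r$. In particular $0\le\varepsilon\le0.0257$ on $[0,1]$, and $\varepsilon(1)\le0.0063$.

We also have $\varepsilon''=\frac12(v-\sqrt r)^2-\sqrt r\,\varepsilon$, so Taylor's formula gives
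\[
v_1-\ell_1=\varepsilon(0)-\varepsilon(1)+\int_0^1(1-r)\Big[\tfrac12(v-\sqrt r)^2-\sqrt r\,\varepsilon\Big]dr .
\]
Now $\int_0^1(1-r)(0.641+0.517r-\sqrt r)^2dr<0.045$ and $\int_0^1(1-r)\sqrt r\,dr=\frac4{15}$. We obtain
\[
0.614\le v_0\le0.641,\qquad0.5\le v_1\le0.565 .
\]

\subsection{Taylor coefficients}
The recurrence $2(n+1)(n+2)v_{n+2}=\delta_{n1}-\sum_{j=0}^nv_jv_{n-j}$ gives
\begin{align*}
v_2&=-\tfrac14v_0^2\in[-0.1028,-0.0942],&v_3&=\tfrac1{12}(1-2v_0v_1)\in[0.0229,0.0322],\\
v_4&=-\tfrac1{24}(v_1^2-\tfrac12v_0^3)\in[-0.0085,-0.0049],&v_5&=-\tfrac1{20}(v_0v_3+v_1v_2)\in[0,0.0023].
\end{align*}
Put $b_n=3^n|v_n|$. Then $b_0\le0.65$, $b_1\le1.7$, and $b_n\le1$ for $2\le n\le5$. If $n\ge4$ and $b_2,\dots,b_n\le1$, then $\sum_jb_jb_{n-j}\le n+2$, so $b_{n+2}\le\frac9{2(n+1)}\le0.9$. Thus $|v_n|\le0.9\cdot3^{-n}$ for $n\ge6$. It follows that $U$ is analytic for $|t|<3$, and that
\[
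\sum_{n\ge6}|v_n|r^n\le0.00396\,r^4\quad(0\le r\le\tfrac43),\qquad\qquad\sum_{n\ge6}n|v_n|\le0.0121 .
\]

\subsection{Proof of Lemma \ref{Lloc}}
Let $t=\omega r$ with $0\le r\le\frac43$. The bounds above give $v(r)-v_0\ge0.3r$. By \eqref{defv},
\[
P(t)=\sum_{n\ge0}v_n\cos\tfrac{(1-2n)\pi}5\,t^n,\qquad Q(t)=\sum_{n\ge0}v_n\sin\tfrac{(1-2n)\pi}5\,t^n,
\]
and the bounds for $P(0)$ and $Q(0)$ follow. The terms of $\Re P(t)$ with $n=3,4,5$ are nonnegative, so
\[
\Re P(t)-P(0)\ge\tfrac14(v_1r+v_2r^2)-0.004r^4\ge0 .
\]

Next, $Q(t)/Q(0)=1-d_1t+d_2t^2-d_4t^4+d_5t^5+\mathcal E(t)$, where
\begin{align*}
d_1&=v_1/v_0\in[0.78,0.921],&d_2&=\tfrac12v_0\cos\tfrac\pi5\in[0.248,0.26],\\
d_4&=2|v_4|\cos\tfrac\pi5\,/v_0\in[0.0123,0.023],&d_5&=v_5/v_0\in[0,0.004].
\end{align*}
The remainder satisfies $|\mathcal E|\le0.011r^4$, and $|\mathcal E'|\le0.034$ if $r\le1$. Write $Q(t)/Q(0)=X-iY$ with $X,Y$ real. In $Y$, the term $-d_4r^4\sin\frac{2\pi}5$ outweighs the remainder. We find
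\[
0\le X\le1-0.309\,d_1r-0.17r^2,\qquad0\le Y\le0.952\,d_1r-0.145r^2 .
\]
Therefore
\[
X^2+Y^2-1\le d_1r\,(-0.618+0.554r-0.171r^2+0.065r^3).
\]
The cubic is increasing, and it is negative at $r=\frac43$. So $|Q(t)|\le Q(0)$.

Finally, for $r\le1$ we have $|d_1-2d_2\omega r|\le0.921$, and hence
\[
|Q'(t)|\le(0.921+0.092+0.02+0.034)\,Q(0)<1.07\,Q(0).
\]
Thus $2|QQ'|\le2.14\cdot0.377^2<0.305<\cos\frac{2\pi}5$. \qed

\end{document}
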